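\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\g{{\bf g}}
\def\bv{{\bf v}}
\def\D{{\mathcal D}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\Z{{\bf Z}}
\def\F{{\bf F}}
\def\R{{\bf R}}
\def\E{{\bf E}}
\def\Pb{{\bf P}}
\def\Tr{\mathop{\rm Tr}\nolimits}

\begin{document}

\title{Nilpotent Groups are Balanced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berend and Boshernitzan showed that a nilpotent group of odd order has a cycle in which, as well as in all its iterated differences, the group elements occur equally often. They conjectured that the group of order $2$ has no such cycle. We disprove the conjecture, and prove that such a cycle exists over every finite nilpotent group. Over the group of order $2$, the shortest one has length $56$.
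\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $G$ be a finite group. A {\it cycle} of length $L$ over $G$ is a sequence $\g=(g_i)$ of elements of $G$, indexed by the integers modulo $L$. It is {\it balanced} if all elements of $G$ occur in it equally often. Its {\it difference} is the cycle
$$\D(\g)=(g_ig_{i+1}^{-1})_{i=0}^{L-1}.$$

\begin{defn}
A cycle $\g$ is {\it $\D^\infty$-balanced} if $\D^r(\g)$ is balanced for every $r\ge0$. A group is {\it $\D^\infty$-balanced} if some cycle over it is.
\end{defn}

This notion is due to Berend and Boshernitzan \cite{BB}. (They omit $r=0$, which makes no difference, as $\g$ may be replaced by $\D(\g)$.) Using De Bruijn sequences, they observed that over any finite group one can keep any prescribed finite number of differences balanced. Using their theorem that nilpotent groups are round, they proved that nilpotent groups of odd order are $\D^\infty$-balanced. They conjectured that $\Z_2$ is not $\D^\infty$-balanced, and accordingly expected the property to fail for all solvable groups of even order.

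Our main result is that the parity of the order plays no role for nilpotent groups.

\begin{thm}\label{main}
Every finite nilpotent group is $\D^\infty$-balanced.
\end{thm}

\begin{rem}\label{variants}
As in \cite{BB}, one may define the $i$-th entry of the difference as any of $g_ig_{i+1}^{-1}$, $g_{i+1}^{-1}g_i$, $g_i^{-1}g_{i+1}$, $g_{i+1}g_i^{-1}$. The cycle we construct stays balanced under every composition of these four operators.
\end{rem}

In particular, the conjecture is false. The next theorem gives an explicit counterexample, and shows why none can be found among short cycles.

\begin{thm}\label{shortest}
The cycle
\begin{equation}\label{example}
\begin{array}{l}
10110111\ \ 10000100\ \ 00001110\ \ 10111001\\
00111101\ \ 00110011\ \ 10001010
\end{array}
\end{equation}
of length $56$ over $\Z_2$ is $\D^\infty$-balanced, and no shorter cycle over $\Z_2$ is. In fact, if there is a $\D^\infty$-balanced cycle of length $2^am$ over $\Z_2$, with $m$ odd, then $a\ge3$ and $-1$ is not a power of $2$ modulo $m$.
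\end{thm}

One binary example does not suffice for Theorem \ref{main}. To pass from a group to a central extension of it, we need a binary cycle which is independent of a given cycle at all times. Most of our work goes into the following statement, which provides one.

\begin{thm}\label{progressions}
For every positive integer $N$ there is a cycle $\bv$ over $\Z_2$, of length divisible by $N$, with the following property. For every $r\ge0$ and every residue class modulo $N$, exactly half of the entries of $\D^r(\bv)$ with index in that class equal $1$.
\end{thm}

Roundness characterizes nilpotence \cite{BB}. The property studied here does not.

\begin{prop}\label{order21}
The non-abelian group of order $21$ is $\D^\infty$-balanced.
\end{prop}

Over $\Z_2$, the operator $\D$ is the Ducci map, and its space-time diagrams form the three-dot system of Ledrappier \cite{Le}. Its periods have been studied extensively by means of polynomials over $\F_2$ (see \cite{MOW}, \cite{BS}), and we use the same language. The closest work on balance, apart from \cite{BB}, concerns the problem of Steinhaus, who asked for triangular pieces of such diagrams with equally many zeros and ones. It was solved by Harborth \cite{Ha}; see \cite{EH}, \cite{Ch1} for other solutions, and \cite{Ch2} for a recent result on the analogue over $\Z_m$. There the entries of all rows are counted together, whereas here each row has to be balanced by itself.

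The proof of Theorem \ref{progressions} is not constructive. We take a random diagram on a torus which is twisted so that, up to rotation, there are only boundedly many rows. We count the ones in each of a fixed set of congruence classes, and show that the vector of counts attains all values in a large box, subject to one fixed congruence condition. This is a weak local limit theorem. To prove it, we bound a characteristic function by repeated differencing, a method used for subgraph counts by Berkowitz \cite{Be} and by Sah and Sawhney \cite{SS}. The directions of differencing come from a Whitney-type covering of the torus. We do not know where the box lies. However, when diagrams with coprime odd parts of their periods are added, their biases multiply, and this lets us steer the bias of every row to exactly zero. The induction along a central series, which yields Theorem \ref{main}, follows the idea of the construction of round cycles in \cite{BB}.

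We do not know whether every finite group is $\D^\infty$-balanced, or even whether $S_3$ is.

\section{Proofs}

We begin with the auxiliary results needed for Theorem \ref{progressions}. A {\it diagram} is a function $v:\Z^2\to\F_2$ such that
$$v(i,r+1)=v(i,r)+v(i+1,r).$$
Thus each row of a diagram is the difference of the preceding one. Put
$$R=\F_2[x,x^{-1},(1+x)^{-1}],\qquad [z]=x^i(1+x)^r\quad\text{for } z=(i,r)\in\Z^2.$$
A linear functional $\lambda:R\to\F_2$ defines the diagram $v(z)=\lambda([z])$, and we identify the two. For $S\subseteq\Z^2$, let $\langle S\rangle$ be the $\F_2$-span of $\{[z]:z\in S\}$.

For $z=(i,r)$ write $\pi_1(z)=i$, $\pi_2(z)=r$, $\pi_3(z)=i+r$. Distances are measured in the norm $|z|=\max_j|\pi_j(z)|$. The {\it ball} $\B(z,h)$ is the set of $z'\in\Z^2$ with $|z'-z|\le h$, and its {\it $j$-shadow} is the interval $[\pi_j(z)-2h,\pi_j(z)+2h]$. The {\it width} of a finite non-empty set $S$ is
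$$w(S)=\max_S\pi_3-\min_S\pi_1-\min_S\pi_2.$$
Note that $w(\{z,z'\})=|z-z'|$, and that adding to $S$ points within distance $h$ of it increases the width by at most $3h$.

\begin{lem}\label{plane}
\begin{enumerate}
\item Let $z_*=(\min_S\pi_1,\min_S\pi_2)$. Every element of $\langle S\rangle$ is $[z_*]$ times a polynomial of degree at most $w(S)$.
\item If, for some $j$, finitely many balls have pairwise disjoint $j$-shadows, then the sum of their spans is direct.
\item A ball of radius $h\ge1$ contains $O(h^4)$ quadruples $(z_1,z_2,z_3,z_4)$ with $[z_1]+[z_2]+[z_3]+[z_4]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. For $0\ne F\in R$, let $\nu_1(F)$ and $\nu_2(F)$ be the orders of $F$ at $0$ and at $1$, and let $\nu_3(F)$ be the order of its pole at infinity. Then $\nu_j([z])=\pi_j(z)$. By (1), if $F$ lies in the span of a ball, then $\nu_j(F)$ lies in its $j$-shadow. Non-zero functions with distinct values of $\nu_j$ cannot add up to $0$, which gives (2).

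In (3), the least of the four numbers $\pi_1(z_l)$ must occur twice, say for $z_1$ and $z_2$. If $z_1=z_2$, then $z_3=z_4$, and there are $O(h^4)$ such quadruples. Otherwise, fix one of the $O(h^3)$ possible pairs $(z_1,z_2)$, and put $F=[z_1]+[z_2]\ne0$. Then $z_3\ne z_4$, so $\pi_j(z_3)\ne\pi_j(z_4)$ for some $j\in\{1,2\}$, and the smaller of these numbers is $\nu_j(F)$. Hence there are $O(h)$ choices for one of $z_3,z_4$, and it determines the other.
\end{proof}

Fix a power $n$ of $2$, and put $\K=(\Z/n\Z)^2$ and $K=n^2$. The letters $c,C$, possibly with subscripts, denote positive constants which depend only on $n$. Those without subscripts may change from line to line. Let
$$q=2^{3^e}\quad(e\ge2),\qquad m=q^2+q+1,\qquad f=x^{q+1}+x+1.$$
The numbers $m$ obtained for different $e$ are pairwise coprime. Indeed, each is $1$ modulo $3$, and is $3$ modulo all the earlier ones.

Let $V$ be the space of functionals on $R$ which vanish on $f^nR$. It is a finite, translation-invariant space of diagrams. Let $\Lambda\subset n\Z^2$ be the lattice generated by $(nm,0)$ and $n(q+1,-1)$. It is also generated by $n(q+1,-1)$ and $n(1,q)$.

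\begin{lem}\label{torus}
\begin{enumerate}
\item Every $v\in V$ is $\Lambda$-periodic.
\item If $w(S)\le nq$, then every functional on $\langle S\rangle$ is the restriction of an element of $V$.
\item Every coset of $\Lambda$ contains a point $z$ with $|z|\le0.8\,nq$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Modulo $f$ we have $x^{q+1}\equiv1+x$, and hence
$$x^m=x\,(x^{q+1})^q\equiv x+x^{q+1}\equiv1.$$
Raising to the $n$-th power, we get $x^{n(q+1)}\equiv(1+x)^n$ and $x^{nm}\equiv1$ modulo $f^n$.

(2) The polynomial $f^n$ is prime to $x(1+x)$ and has degree greater than $nq$. By Lemma \ref{plane}(1), $\langle S\rangle\cap f^nR=0$.

(3) Write $z=\sigma\, n(q+1,-1)+\sigma'\,n(1,q)$. Changing $z$ modulo $\Lambda$, we may assume that $|\sigma|,|\sigma'|\le\frac12$. If $|\sigma+\sigma'|>\frac34$, change $\sigma$ by $\pm1$. In this way we arrange that $|\sigma|,|\sigma'|,|\sigma+\sigma'|\le\frac34$. Since $z=nq(\sigma,\sigma')+n(\sigma+\sigma',-\sigma)$, we have $|z|\le\frac34n(q+1)\le0.8\,nq$.
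\end{proof}

Reduction modulo $n$ splits the torus $\Z^2/\Lambda$ into $K$ {\it classes} $\kappa\in\K$. The class of $(i,r)$ consists of the $m$ points $(i+nj,r)$, $0\le j<m$, so it is represented within a single row. For $v\in V$ put
$$B_\kappa(v)=\sum_{z\in\kappa}(-1)^{v(z)},\qquad B(v)=(B_\kappa(v))_{\kappa\in\K}\in\Z^\K.$$
Random elements of finite vector spaces are always taken uniformly. By Lemma \ref{torus}(2),(3), the sum $v(z)+v(z')$ is uniformly distributed whenever $z\not\equiv z'$ modulo $\Lambda$. Consequently
\begin{equation}\label{variance}
\E B_\kappa^2=m.
\end{equation}

The next lemma finds boundedly many subspaces of $V$ whose pointwise products are supported on many small, independent spots.

\begin{lem}\label{localization}
There is an absolute constant $k_0$, independent of $n$, with the following property. Let $t\ge1$, $\ell\ge0$ and $k\ge k_0$ be integers, with $10^{\ell+6}t\le q$. Put
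$$\A=\Big\{1000nt\sum_{0\le j<\ell}\varepsilon_j10^j:\ \varepsilon_j\in\{0,1\}\Big\},$$
and for $a\in\A$ put $z_a=(a,a)$, $I_a=\B(z_a,t-1)$, $J_a=\B(z_a,100t)$. Then there are subspaces $V_1,\ldots,V_k$ of $V$ such that:
\begin{enumerate}
\item The restrictions of a random $v\in V$ to the spaces $\langle J_a\rangle$, $a\in\A$, are independent and uniform.
\item For each $l$, the restrictions of a random $u\in V_l$ to the spaces $\langle I_a\rangle$, $a\in\A$, are independent and uniform.
\item If $u_l\in V_l$ for all $l$, then the pointwise product $u_1\cdots u_k$ vanishes outside $\bigcup_aJ_a+\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The balls $J_a$ lie in $\B(0,nq/1000)$, and for each $j$ their $j$-shadows are pairwise disjoint. Thus (1) follows from Lemmas \ref{plane}(2) and \ref{torus}(2).

For a point $z$ put
$$d(z)=\min_{a\in\A}|z-z_a|,\qquad \rho_j(z)=\min_{a\in\A}|\pi_j(z-z_a)|.$$
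Clearly $\rho_j(z)\le d(z)$. We claim that
\begin{equation}\label{type}
\rho_j(z)\ge d(z)/8\quad\text{for some } j.
\end{equation}
Let $z=(i,r)$ and $\rho=\max_j\rho_j(z)$. Choose $a_1,a_2,a_3\in\A$ such that $|i-a_1|$, $|r-a_2|$ and $|i+r-2a_3|$ are at most $\rho$. Then $|a_1+a_2-2a_3|\le3\rho$. If the $a_j$ are not all equal, let $T=1000nt\cdot10^l$, where $l$ is the highest place at which their digits are not all equal. Then $|a_1+a_2-2a_3|\ge\frac79T$ and $|a_1-a_2|\le\frac{10}9T$. So in all cases $|a_1-a_2|\le6\rho$. Hence $|z-z_{a_1}|\le8\rho$, proving (\ref{type}). For each $z$ fix one $j$ as in (\ref{type}), and call it the {\it type} of $z$.

Let $\mathcal E=\{z:|z|\le0.8\,nq,\ d(z)>100t\}$. Take a maximal set $\mathcal N\subseteq\mathcal E$ whose distinct points satisfy
$$|z-z'|>\min(d(z),d(z'))/100.$$
By maximality, the balls $H_z=\B(z,d(z)/100)$, $z\in\mathcal N$, cover $\mathcal E$. We shall divide them into boundedly many families.

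Call $z\in\mathcal N$ {\it far} if $d(z)>nq/100$, and {\it near} otherwise. The far points lie in $\B(0,nq)$ at mutual distances greater than $nq/10^4$, so their number is bounded by an absolute constant. Each of them gives a family consisting of one ball.

Say that two near points $z,z'$ {\it conflict} if they have the same type $j$ and the $j$-shadows of $H_z$ and $H_{z'}$ meet. Writing $d=d(z)$ and $d'=d(z')$, we then have $|\pi_j(z-z')|\le(d+d')/50$. Therefore
$$d/8\le\rho_j(z)\le d'+(d+d')/50,$$
so that $d\le10d'$, and by symmetry $d'\le10d$. If $|z-z_a|=d$ and $|z'-z_{a'}|=d'$, then
$$|z_a-z_{a'}|\le2\,|\pi_j(z_a-z_{a'})|\le2.04\,(d+d'),$$
and so $|z-z'|\le34d$. Thus the points conflicting with $z$ lie in $\B(z,34d)$, at mutual distances greater than $d/1000$. Their number is bounded by an absolute constant. By greedy coloring, the near points split into boundedly many sets, each of a single type and without conflicts. These sets give the remaining families.

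Let $k_0$ be an absolute bound for the number of families, and add empty families to make the number exactly $k$. Let $V_l$ consist of all $u\in V$ which vanish on the balls of the $l$-th family. Then (3) follows from Lemma \ref{torus}(3), since the families cover $\mathcal E$.

To prove (2), consider a family of type $j$. The $j$-shadow of $H_z$ has radius $d(z)/50$, and that of $I_a$ has radius less than $2t<d(z)/50$. By (\ref{type}) they are disjoint. Hence the balls of the family and the balls $I_a$ have pairwise disjoint $j$-shadows, and the sum of their spans is direct. Moreover, their union has width less than $nq$. For near points it is contained in $\B(0,nq/50)$. For a far point $z$ it lies within distance $nq/100$ of $\{0,z\}$, and so has width at most $0.83\,nq$. By Lemma \ref{torus}(2), some element of $V$ vanishes on the family and has any prescribed restrictions to the spaces $\langle I_a\rangle$. This gives (2). For an empty family, (2) follows from (1).
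\end{proof}

From now on put
$$\delta=2^{k_0+301}.$$
It is essential that $\delta$ does not depend on $n$. Write ${\rm e}(y)=\exp(2\pi\sqrt{-1}\,y)$, and let $\|y\|$ be the distance from $y$ to $\Z$. For $\xi\in\R^\K$ put
$$\varphi(\xi)=\E_{v\in V}\,{\rm e}(\xi\cdot B(v)),\qquad\eta(\xi)=\max_\kappa\|\delta\xi_\kappa\|.$$

\begin{lem}\label{decay}
We have $|\varphi(\xi)|\le C\exp\big(-c\,(q\,\eta(\xi))^{1/4}\big)$.
\end{lem}

\begin{proof}
Write $\eta=\eta(\xi)$. We may assume that $q\eta\ge10^6$. Translations of $V$ permute the $B_\kappa$ transitively, so we may also assume that $\eta=\|\delta\xi_0\|$, where $0$ is the class containing the points $z_a$. Let $c_1<1$ be a small constant, chosen below. We distinguish two cases:
$$\begin{array}{lll}
\text{Case 1:}\ \eta>c_1,\quad&t=1,&k=k_0;\\
\text{Case 2:}\ \eta\le c_1,&t=\lfloor c_1/\eta\rfloor,\quad&k=k_0+301.
\end{array}$$
In both cases $q/t\ge q\eta$. Apply Lemma \ref{localization} with the largest admissible $\ell$, so that
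\begin{equation}\label{many}
|\A|=2^\ell\ge c\,(q\eta)^{1/4}.
\end{equation}

For any $F:V\to\R$, the Cauchy--Schwarz inequality gives
$$|\E_v\,{\rm e}(F(v))|^2\le\E_v\,|\E_{u\in V_l}\,{\rm e}(F(v+u))|^2=\E_{u\in V_l}\E_v\,{\rm e}(F(v+u)-F(v)).$$
Regarding $u(z)$ as the integer $0$ or $1$, we have
$$(-1)^{v(z)+u(z)}-(-1)^{v(z)}=-2u(z)(-1)^{v(z)}.$$
Apply the inequality successively with $V_1,\ldots,V_k$. Put $\omega=u_1\cdots u_k$, and write $\xi_z$ for the coordinate of $\xi$ at the class of $z$. By Lemma \ref{localization}(1), the points of $\bigcup_aJ_a$ are distinct modulo $\Lambda$. By parts (1) and (3) of that lemma we obtain
\begin{equation}\label{product}
|\varphi(\xi)|^{2^k}\le\E_{u_1,\ldots,u_k}\prod_{a\in\A}|\Phi_a|,
\end{equation}
where
$$\Phi_a=\E_v\,{\rm e}(\phi_a(v)),\qquad\phi_a(v)=(-2)^k\sum_{z\in J_a}\xi_z\,\omega(z)(-1)^{v(z)},$$
and $v$ runs over the functionals on $\langle J_a\rangle$. We shall find events $\mathcal G_a$, each determined by the values of $\omega$ on $I_a$ and of probability at least $c$, such that $|\Phi_a|\le1-c$ on $\mathcal G_a$. They are independent by Lemma \ref{localization}(2). The right-hand side of (\ref{product}) is then at most $(1-c)^{|\A|}$, and the lemma follows from (\ref{many}).

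{\it Case 1.} Let $\mathcal G_a$ be the event $\omega(z_a)=1$, of probability $2^{-k}$. The dimension $s$ of $\langle J_a\rangle$ is at most $301$, by Lemma \ref{plane}(1). On $\mathcal G_a$, orthogonality of characters gives
$$\sum_v(\phi_a(v)-\phi_a(0))(-1)^{v(z_a)}=(-2)^{k_0}2^s\xi_0.$$
Multiplying by $2^{301-s}$, we see that $\|\phi_a(v)-\phi_a(0)\|\ge2^{-301}\eta$ for some $v$. Since $\Phi_a$ is an average of at most $2^{301}$ terms, $|\Phi_a|\le1-c\eta^2\le1-cc_1^2$.

{\it Case 2.} Here $2^k=\delta$. Choose $\eta_z\equiv(-2)^k\xi_z$ modulo $1$, with $|\eta_z|\le\frac12$. Then $|\eta_z|\le\eta$, with equality on the class $0$, and
$$\Phi_a=\E_v\,{\rm e}(S),\qquad S=\sum_{z\in J_a}\eta_z\,\omega(z)(-1)^{v(z)}.$$
The ball $I_a$ has $O(t^2)$ points, of which at least $(t/2n)^2$ belong to the class $0$. At each point of $I_a$ we have $\omega=1$ with probability $2^{-k}$. Hence, for a suitable $c_2$, the event $\mathcal G_a$ that $\omega=1$ at $c_2t^2$ or more points of class $0$ in $I_a$ has probability at least $c_2$. On this event, by Lemma \ref{plane}(3),
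$$\E_vS=0,\qquad\E_vS^2\ge c_2(\eta t)^2,\qquad\E_vS^4\le C(\eta t)^4.$$
If $S'$ is an independent copy of $S$, the bound $\cos y\le1-y^2/2+y^4/24$ yields
$$|\Phi_a|^2=\E\cos2\pi(S-S')\le1-c_2(\eta t)^2+C_2(\eta t)^4.$$
The constants $c_2,C_2$ do not depend on $c_1$. Choose $c_1$ with $C_2c_1^2\le c_2/2$. Since $c_1/2\le\eta t\le c_1$, we get $|\Phi_a|\le1-c$.
\end{proof}

We shall use the minimum distance of the Reed--Muller codes \cite[Ch.~13]{MS}: a polynomial function of degree at most $s$ on a finite vector space over $\F_2$ either vanishes identically, or is non-zero at a proportion of at least $2^{-s}$ of the points. A congruence between a vector and a number is understood coordinatewise.

\begin{prop}\label{box}
There is a non-empty open set $U\subset\R^\K$ such that, for infinitely many $q$, every $b\in\Z^\K$ with $b/q\in U$ and $b\equiv m\pmod\delta$ is equal to $B(v)$ for some $v\in V$.
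\end{prop}

\begin{proof}
Write $B_\kappa=m-2W_\kappa$, where $W_\kappa$ is the number of ones in the class $\kappa$. By Lucas' theorem, $\delta$ divides $W_\kappa$ if and only if $\binom{W_\kappa}{2^j}$ is even for all $2^j<\delta$. Modulo $2$, this binomial coefficient is the elementary symmetric polynomial of degree $2^j$ in the values $v(z)$, $z\in\kappa$. So the indicator of the event that $\delta$ divides every $W_\kappa$ is a polynomial of degree less than $K\delta$ on $V$. It does not vanish at $v=0$, and therefore
$$\Pb(B\equiv m\ ({\rm mod}\ \delta))\ge2^{-K\delta}.$$
By (\ref{variance}) and Chebyshev's inequality, $\Pb(\|B\|_\infty>Cq)\le2^{-K\delta-1}$ for a suitable $C$. Hence there is a vector $b_q\equiv m\pmod\delta$ with
$$\|b_q\|_\infty\le Cq,\qquad\Pb(B=b_q)\ge cq^{-K}.$$

Let $h\in\Z^\K$. By Fourier inversion and Lemma \ref{decay},
\begin{align*}
|\Pb(B=b_q+\delta h)-\Pb(B=b_q)|&\le\int_{[0,1]^\K}|\varphi(\xi)|\,|{\rm e}(\delta\xi\cdot h)-1|\,d\xi\\
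&\le C\|h\|_\infty\int_{[0,1]^\K}\eta(\xi)\exp\big(-c(q\eta(\xi))^{1/4}\big)\,d\xi\\
&\le C\|h\|_\infty\,q^{-K-1}.
\end{align*}
In the last step we used that $\xi\mapsto\delta\xi$ preserves the measure on $(\R/\Z)^\K$. Thus, for some $\varepsilon>0$ independent of $q$, all vectors $b_q+\delta h$ with $\|h\|_\infty\le\varepsilon q$ are attained by $B$. Pass to a sequence of values of $q$ along which $b_q/q$ converges, and let $U$ be a small open ball around the limit.
\end{proof}

We now combine diagrams from different tori. In what follows, $m$ may be any odd number. A diagram $v$ has {\it odd period} $m$ if $v(i+nm,r)=v(i,r)$ for all $i,r$. Its {\it profile} is the function
$$\beta_v(i,r)=\frac1m\sum_{j=0}^{m-1}(-1)^{v(i+nj,r)}.$$
If $v$ and $v'$ have coprime odd periods $m$ and $m'$, then $v+v'$ has odd period $mm'$, and by the Chinese Remainder Theorem
\begin{equation}\label{multiply}
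\beta_{v+v'}=\beta_v\,\beta_{v'}.
\end{equation}
We regard functions on $\K$ as periodic functions on $\Z^2$. For example, the profile of $v\in V$ is $B(v)/m$.

Call $Y\in\R^\K$ {\it realizable} if, for every positive integer $M$, there is a diagram whose odd period is prime to $M$ and whose profile is a scalar multiple of $Y$. Translates and pointwise products of realizable functions are realizable. Let $\Gamma$ be the multiplicative group of all fractions whose numerator and denominator are both $1$ modulo $\delta$. It is dense in $\R$.

\begin{lem}\label{positive}
Every $W\in\Gamma^\K$ with positive coordinates is realizable.
\end{lem}

\begin{proof}
First let $Y\in U\cap\Gamma^\K$. Write $Y=A/s$, where $A\in\Z^\K$, $s>0$ and $A\equiv s\equiv1\pmod\delta$. Take a large $q$ as in Proposition \ref{box}, put $m=q^2+q+1$, and choose an integer $T\equiv m\pmod\delta$ with $|T-q/s|\le\delta$. Then $TA\equiv m\pmod\delta$ and $TA/q\in U$. So $TA/m$ is the profile of a diagram of odd period $m$. These periods are pairwise coprime as $q$ varies, and hence $Y$ is realizable.

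Fix such a $Y$. If $W\in\Gamma^\K$ is close enough to the constant function $1$, then $YW\in U\cap\Gamma^\K$ is realizable. Multiply it by the translates of $Y$ by the $K-1$ non-zero elements of $\K$. The product of all $K$ translates of $Y$ is a non-zero constant, so $W$ is realizable.

Finally, let $W\in\Gamma^\K$ be any positive function. Take a large integer $l$, and then $W_1\in\Gamma^\K$ very close to $W^{1/l}$. Both $W_1$ and $W_2=W/W_1^{l-1}$ are close to $1$, and $W=W_1^{l-1}W_2$.
\end{proof}

Signs are supplied by sequences of maximal period.

\begin{lem}\label{sign}
Let $\kappa\in\K$, and let $s\ge2$ be an integer with $2^s>n^2$. There is a diagram of odd period $2^s-1$ whose profile is a multiple of the function equal to $1-2^s$ at $\kappa$ and to $1$ at the other classes.
\end{lem}

\begin{proof}
Let $\alpha$ generate $\F_{2^s}^*$, and put $\gamma=\alpha/(1+\alpha)\notin\F_2$. In the algebra $\F_{2^s}[\tau]/(\tau^n)$ consider
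$$P(i,r)=(1+\tau)^i(1+\gamma\tau)^r,$$
which depends only on the class of $(i,r)$ in $\K$. If this class is not $0$, write $(i,r)=2^j(i',r')$ with $2^j<n$ and $i',r'$ not both even. The coefficient of $\tau^{2^j}$ in $P(i,r)$ is $i'+\gamma^{2^j}r'\ne0$. Thus the homomorphism $P$ is injective on $\K$. Its values have constant term $1$, so they are pairwise non-proportional.

A random $\F_{2^s}$-linear functional vanishing at $P(\kappa)$ vanishes at any other given value of $P$ with probability $2^{-s}$. As $2^s>n^2$, there is such a functional $\lambda$ which vanishes at no other value. Since $1+\alpha(1+\tau)=(1+\alpha)(1+\gamma\tau)$, the function
$$v(i,r)=\Tr\big(\alpha^i(1+\alpha)^r\lambda(P(i,r))\big)$$
is a diagram, where $\Tr$ is the trace to $\F_2$. Now $\alpha^n$ also generates $\F_{2^s}^*$. Hence the profile of $v$ is $1$ at $\kappa$ and $1/(1-2^s)$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{progressions}]
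Write $N=2^bN'$ with $N'$ odd, and apply the preceding results with $n=2^b\delta$. Let $\K'\subset\K$ be the set of classes of the points $(i,r)$ with $0\le i<2^b$. Let $Z$ be the function equal to $1-\delta$ on $\K'$ and to $1$ elsewhere. For all $i$ and $r$, exactly one of the $\delta$ points $(i+2^bj,r)$, $0\le j<\delta$, has its class in $\K'$. Therefore
\begin{equation}\label{zero}
\sum_{j=0}^{\delta-1}Z(i+2^bj,r)=0.
\end{equation}

Choose distinct primes $s_\kappa>\max(N',n^2)$, $\kappa\in\K'$. The numbers $2^{s_\kappa}-1$ are pairwise coprime. They are also prime to $N'$, since every prime factor of $2^{s_\kappa}-1$ exceeds $s_\kappa$. Adding the diagrams given by Lemma \ref{sign}, we obtain by (\ref{multiply}) a diagram whose odd period is prime to $N'$ and whose profile is a multiple of the function $X$ equal to $1-2^{s_\kappa}$ at each $\kappa\in\K'$ and to $1$ elsewhere. The quotient $Z/X$ is positive and belongs to $\Gamma^\K$. By Lemma \ref{positive} and (\ref{multiply}), there is a diagram $v$, of odd period $m$ prime to $N'$, whose profile is a multiple of $Z$.

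Let $\bv$ be row $0$ of $v$, taken as a cycle of length $nmN'=\delta mN$. Then $\D^r(\bv)$ is row $r$. As $N'$ is prime to $\delta m$, for every $i$ we have
$$\sum_{j=0}^{\delta m-1}(-1)^{v(i+Nj,r)}=\sum_{j=0}^{\delta m-1}(-1)^{v(i+2^bj,r)}=m\sum_{j=0}^{\delta-1}\beta_v(i+2^bj,r),$$
and this vanishes by (\ref{zero}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove the stronger assertion of Remark \ref{variants}, by induction on $|G|$. The trivial group is clear. Otherwise, let $H\cong\Z_p$ be a central subgroup of prime order. Take a cycle over $G/H$ with the required property, say of length $N$, and lift it arbitrarily to a cycle $\g'$ of length $N$ over $G$.

There is a cycle $\bv$ over $\Z_p$, of length $L$ divisible by $N$, such that each $\D^r(\bv)$ is balanced on each residue class modulo $N$. For $p=2$ this is Theorem \ref{progressions}. For odd $p$, take $L=2Np$ and $v_i=(-1)^i\lfloor i/2N\rfloor$. Then
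$$\D^r(\bv)_{i+2N}-\D^r(\bv)_i=(-1)^i2^r\ne0,$$
so that $\D^r(\bv)$ is balanced even on the residue classes modulo $2N$.

Regard $\bv$ as a cycle over $H$, and let $\g=(g'_iv_i)_{i=0}^{L-1}$. If $\mathcal O$ is a composition of $r$ of the four difference operators, then, since $H$ is central,
$$\mathcal O(\g)_i=\mathcal O(\g')_i\cdot\big(\D^r(\bv)_i\big)^{\pm1},$$
with a sign depending only on $\mathcal O$. On a residue class modulo $N$ the first factor is constant, so $\mathcal O(\g)$ is equidistributed there in a coset of $H$. By the induction hypothesis, all cosets arise from equally many residue classes. Thus $\mathcal O(\g)$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shortest}]
Let $\F_8=\F_2(\theta)$, where $\theta^3=\theta+1$, and denote the element $a_0+a_1\theta+a_2\theta^2$ by the digit $a_0+2a_1+4a_2$. Define $Q:\Z^2\to\F_8$, of period $8$ in each variable, by the table
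$$\begin{array}{c|cccccccc}
r\backslash i&0&1&2&3&4&5&6&7\\ \hline
0&7&{\bf0}&3&7&7&3&2&5\\
1&2&6&{\bf0}&7&4&1&7&1\\
2&1&1&5&1&5&6&{\bf0}&7\\
3&1&2&6&2&3&1&5&{\bf0}\\
4&7&1&5&{\bf0}&7&2&4&2\\
5&{\bf0}&2&4&5&6&5&3&3\\
6&4&5&6&3&{\bf0}&2&3&5\\
7&6&3&7&5&4&{\bf0}&4&7
\end{array}$$
Multiplication by $\theta$ sends $1,\ldots,7$ to $2,4,6,3,1,7,5$. With this one checks that
$$Q(i,r+1)=(1+\theta)Q(i,r)+\theta\,Q(i+1,r)$$
for all $i,r$. For $\alpha=\theta^5$ we have $1+\alpha=\theta^4$, and the relation becomes
$$(1+\alpha)Q(i,r+1)=Q(i,r)+\alpha Q(i+1,r).$$
Hence $v(i,r)=\Tr(\alpha^i(1+\alpha)^rQ(i,r))$ is a diagram, whose rows have period $56$. Its row $0$ is (\ref{example}). Fix $r$, and let $i$ run over a residue class modulo $8$ within one period. Then $\alpha^i$ runs over $\F_8^*$, so we meet four ones if $Q(i,r)\ne0$, and none otherwise. Each row of the table has exactly one zero. Thus each row of $v$ has $28$ ones in a period, as required.

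Now let $\g$ be any $\D^\infty$-balanced cycle over $\Z_2$, of length $L=2^am$. Put
$$h_r(j)=\#\{i:\ \D^r(\g)_i=\D^r(\g)_{i+j}=1\}.$$
Then $h_r(0)=L/2$. Since $h_{r+1}(0)=2h_r(0)-2h_r(1)$, we also have $h_r(1)=L/4$, and in particular $4\mid L$. Modulo $2$,
$$h_{r+1}(j)\equiv h_r(j-1)+h_r(j+1).$$
By induction on $j$, the parity of $h_r(j)$ does not depend on $r$ and obeys the Fibonacci recurrence. So it is even if $3\mid j$, and equals that of $L/4$ otherwise. With $g(x)=\sum_{i=0}^{L-1}g_ix^i\in\F_2[x]$, we have
$$g(x)g(x^{-1})\equiv\sum_{j=0}^{L-1}h_0(j)x^j\pmod{x^L-1}.$$

Suppose that $a=2$. As $h_0$ has period $L$, we must have $3\mid L$, and the right-hand side is $(x+x^2)(x^L-1)/(x^3-1)$. The factor $x^2+x+1$ has multiplicity $3$ in this polynomial and $4$ in $x^L-1$. It therefore has multiplicity $3$ in $g(x)g(x^{-1})$. This is impossible, since it is self-reciprocal and must have even multiplicity there.

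Thus $a\ge3$, and $x^L-1$ divides $g(x)g(x^{-1})$. Suppose that $-1$ is a power of $2$ modulo $m$. Then every irreducible factor of $x^m-1$ is self-reciprocal, and so has multiplicity at least $2^{a-1}$ in $g(x)$. Hence $x^{L/2}-1$ divides $g(x)$, that is, $\g$ consists of two equal halves. Each half is a $\D^\infty$-balanced cycle of length $2^{a-1}m$. Repeating the argument we reach the case $a=2$, a contradiction. This excludes $m=1,3,5$, so that $L\ge8\cdot7$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{order21}]
The group consists of the maps $y\mapsto h(y+w)$ of $\F_7$, with $h\in\{1,2,4\}$ and $w\in\F_7$. Denoting such a map by $(h,w)$, we have
$$(h,w)(h',w')^{-1}=(h/h',\,h'(w-w')).$$
Define sequences over $\F_7$ by $h_{i+6}=h_i$, $u_{i+18}=-u_i$ and
\begin{align*}
(h_0,\ldots,h_5)&=(1,4,4,1,2,2),\\
(u_0,\ldots,u_{17})&=(5,3,2,1,3,4,3,5,3,6,2,1,5,2,1,5,6,4).
\end{align*}
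Direct calculation gives $h_i/h_{i+1}=h_{i-1}$ and $h_{i+1}(u_i-u_{i+1})=5u_{i-1}$. Let $\g$ be the cycle of length $252$ with $g_i=(h_i,\lfloor i/36\rfloor u_i)$. By induction on $r$, we have $\D^r(\g)_i=(h_{i-r},w_i^{(r)})$, where
$$w^{(r)}_{i+36}-w^{(r)}_i=5^ru_{i-r}\ne0.$$
So on each residue class modulo $36$ the first coordinate is constant, while the second runs over $\F_7$. The three values of the first coordinate occur equally often, and hence $\D^r(\g)$ is balanced.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} D. Berend and M. D. Boshernitzan, {\it Nilpotent groups are round}, arXiv:0911.2048.

\bibitem{Be} R. Berkowitz, {\it A local limit theorem for cliques in $G(n,p)$}, arXiv:1811.03527.

\bibitem{BS} F. Breuer and I. E. Shparlinski, {\it Lower bounds for periods of Ducci sequences}, arXiv:1909.04462.

\bibitem{Ch1} J. Chappelon, {\it Periodic balanced binary triangles}, Discrete Math. Theor. Comput. Sci. {\bf 19} (2017), no.~3, paper 13.

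\bibitem{Ch2} J. Chappelon, {\it Balanced Steinhaus triangles}, arXiv:2508.05159.

\bibitem{EH} S. Eliahou and D. Hachez, {\it On a problem of Steinhaus concerning binary sequences}, Experiment. Math. {\bf 13} (2004), 215--229.

\bibitem{Ha} H. Harborth, {\it Solution of Steinhaus's problem with plus and minus signs}, J. Combin. Theory Ser. A {\bf 12} (1972), 253--259.

\bibitem{Le} F. Ledrappier, {\it Un champ markovien peut \^etre d'entropie nulle et m\'elangeant}, C. R. Acad. Sci. Paris S\'er. A {\bf 287} (1978), 561--563.

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, {\it The Theory of Error-Correcting Codes}, North-Holland, Amsterdam, 1977.

\bibitem{MOW} O. Martin, A. M. Odlyzko and S. Wolfram, {\it Algebraic properties of cellular automata}, Comm. Math. Phys. {\bf 93} (1984), 219--258.

\bibitem{SS} A. Sah and M. Sawhney, {\it Local limit theorems for subgraph counts}, arXiv:2006.11369.

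\end{thebibliography}

\end{document}
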